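\documentclass{llncs}
\usepackage{enumerate,amssymb,amsmath}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}
\title{Minimum Average Distance Triangulations\\ with Euclidean Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider the problem of triangulating a set of $n$ points in the plane so that the average length of a shortest path between two of the points is minimized. Kozma proved the problem strongly NP-complete for arbitrary positive edge weights and asked about metric and, in particular, Euclidean weights. We prove that it is strongly NP-hard for Euclidean weights, even if no three points are collinear. Moreover, the excess of the cost over the sum of straight-line distances is NP-hard to approximate within a factor of $n^{1/3-\varepsilon}$. For simple polygons we give a polynomial-time approximation scheme for arbitrary positive weights, and for equal weights we reduce the running time of the exact algorithm from $\O(n^{11})$ to $\O(n^6)$. We close with some open problems.
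\end{abstract}

\section{Introduction}

In a \emph{network design} problem we select links between given nodes, subject to some constraint, so that routing is cheap. A natural measure of quality is the average distance between two nodes. Johnson \emph{et al.}~\cite{JLR} showed that minimizing it is NP-hard under a budget on the total weight of the links. Kozma~\cite{Kozma} introduced a geometric variant, in which there is no budget but the links must be straight and must not cross. His hardness proof needs weights that violate the triangle inequality. Here we show that the problem is already hard when the weight of a link is its length.

Let $S$ be a set of $n$ points in the plane, with a positive weight $w(p,q)=w(q,p)$ for each pair of distinct points. A straight-line graph on $S$ is \emph{crossing-free} if no edge has a point of $S$ in its interior and edges meet only at common endpoints. A \emph{triangulation} is a maximal crossing-free graph. We write $d_T$ for the shortest-path distance in $T$. The {\sc Minimum Average Distance Triangulation (madt)} problem asks for a triangulation that minimizes
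\[
\W(T)=\sum_{\{p,q\}\subseteq S} d_T(p,q),
\]
the \emph{Wiener index}~\cite{Wiener} of $T$. In the version for polygons, $S$ is the vertex set of a simple polygon, and $T$ consists of the boundary and a maximal set of non-crossing diagonals.

The weights are \emph{Euclidean} if $w(p,q)=|pq|$. In this case we call $d_T(p,q)-|pq|\ge 0$ the \emph{detour} of the pair $\{p,q\}$, and we let $\D(T)$ be the sum of all detours. As $\W(T)-\D(T)$ does not depend on $T$, the two costs have the same minimizers.

\paragraph{Optimal triangulations.}
A triangulation of minimum total length can be found in cubic time for a polygon~\cite{Klincsek}, while for point sets Mulzer and Rote~\cite{MR} proved the problem NP-hard. Criteria that involve shortest paths are less well understood. Fekete \emph{et al.}~\cite{FKP} give exact algorithms for minimum dilation triangulation and report that its complexity is unknown. For spanning trees, the Wiener index admits a polynomial-time approximation scheme (PTAS)~\cite{Wu}. Abu-Affash \emph{et al.}~\cite{ACLM} find the optimal Euclidean tree for points in convex position, and prove weak NP-hardness for Euclidean trees with an additional budget on the total length.

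For {\sc madt} itself, the best results known to us are those of Kozma~\cite{Kozma}: an $\O(n^{11})$ algorithm for polygons with equal weights, and strong NP-completeness for point sets with arbitrary positive weights. He names the case of metric, and especially Euclidean, weights as the main open question, and also asks whether the NP-hard variant has a PTAS. His reduction disables unwanted edges by making them very heavy. With Euclidean weights this is impossible, so a different mechanism is needed.

\paragraph{Our results.}
We begin with polygons. In \S\,\ref{sec:unit} we give an $\O(n^6)$ algorithm for equal weights. In \S\,\ref{sec:ptas} we give a PTAS for arbitrary positive weights, including Euclidean ones, and we observe that for point sets with arbitrary weights no PTAS exists unless P=NP.

Our main result is in \S\,\ref{sec:hard}: {\sc madt} for point sets is strongly NP-hard with Euclidean weights, and strongly NP-complete with integer metric weights. This strengthens the main theorem of~\cite{Kozma} and answers its main question for point sets. The reduction is from {\sc 3-Colorability}, and it also shows that $\D$ is NP-hard to approximate within $n^{1/3-\varepsilon}$. Instead of forbidding edges, we control where two paths can cross. In a crossing-free graph they can do so only at a vertex, and we place vertices only at the crossings that we wish to allow.

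Questions that remain are listed in \S\,\ref{sec:open}. Three routine verifications are in the Appendix.

\section{Results}

\subsection{Link distance in simple polygons}\label{sec:unit}

Let all weights be $1$, and name the vertices $1,\dots,n$ along the boundary. A set \emph{separates} $x$ and $y$ if it contains exactly one of them. We compute $\W(T)$ by counting separating sets. This is the \emph{cut method} for the Wiener index~\cite{KGM}. That distances in outerplanar graphs can be described in this way is known (see Chepoi \emph{et al.}~\cite{CDG}). What we need is a recursive form of the description.

Fix a triangulation $T$ and write $d=d_T$. To each edge $ij$ of $T$, $i<j$, we assign \emph{markers} $(a,b)$ with $i\le a\le b<j$, and a multiset $\C_{ij}$ of integer intervals contained in $[i+1,j-1]$. If $j=i+1$, the markers are $(i,i)$ and $\C_{ij}$ is empty. Otherwise let $ikj$ be the triangle of $T$ with $i<k<j$, and let $ik$ and $kj$ have markers $(s,a)$ and $(b,t)$. Then $ij$ receives the markers $(a,b)$, and
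\[
\C_{ij}=\C_{ik}\cup\C_{kj}\cup\{[s+1,t]\}.
\]
Note that $i\le s\le a<k\le b\le t<j$.

\begin{lemma}\label{lem:cuts}
Let the edge $ij$ have markers $(a,b)$, and let $i\le x,y\le j$.
\begin{enumerate}[(a)]
\item The difference $d(x,i)-d(x,j)$ is $-1$ if $x\le a$, is $0$ if $a<x\le b$, and is $1$ if $x>b$.
\item Exactly $2d(x,y)$ members of the multiset $\C_{ij}\cup\{[1,a],[1,b]\}$ separate $x$ and $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are clear for $j=i+1$. We use induction on $j-i$.

\emph{(a)} If $x\le k$, then $d(x,j)=1+\min\{d(x,i),d(x,k)\}$. The difference is therefore $-1$ if $d(x,i)\le d(x,k)$, which by induction means $x\le a$, and it is $0$ otherwise. The case $x\ge k$ is symmetric.

\emph{(b)} Let $N(x,y)$ be the number of separating members. If $x,y\le k$, then neither $[1,b]$ nor a member of $\C_{kj}$ separates them, and $[s+1,t]$ does so iff $[1,s]$ does. The claim then follows from the claim for $ik$. The case $x,y\ge k$ is symmetric.

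Let $x<k<y$. An interval contributes equally to $N(x,y)$ and to $N(x,k)+N(k,y)$ unless it contains $k$ but neither $x$ nor $y$. The only candidate is $[s+1,t]$. Hence $N(x,y)$ equals $2d(x,k)+2d(k,y)$, except that it is smaller by $2$ when $x\le s$ and $y>t$. On the other hand, a path from $x$ to $y$ uses the vertex $k$ or the edge $ij$, so
\[
d(x,y)=\min\{d(x,k)+d(k,y),\ d(x,i)+1+d(j,y)\}.
\]
By (a) for $ik$ and $kj$, the second term is smaller than the first exactly when $x\le s$ and $y>t$, and then it is smaller by $1$. \hfill\qed
\end{proof}

\begin{theorem}\label{thm:unit}
For a simple polygon with equal weights, {\sc madt} can be solved in $\O(n^6)$ time.
\end{theorem}
\begin{proof}
A set of $r$ vertices separates $f(r)=r(n-r)$ pairs. If the edge $1n$ has markers $(a,b)$, Lemma~\ref{lem:cuts} gives
\[
2\W(T)=f(a)+f(b)+\sum_{C\in\C_{1n}}f(|C|).
\]
Let $F(i,j,a,b)$ be the minimum of $\sum_{C\in\C_{ij}}f(|C|)$ over the triangulations of the subpolygon $i,\dots,j$ in which $ij$ has markers $(a,b)$. It is $+\infty$ if there is no such triangulation, or if $ij$ is neither a boundary edge nor a diagonal. We have $F(i,i+1,i,i)=0$. For a boundary edge or diagonal $ij$ with $j>i+1$, the definition of the markers gives
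\begin{align*}
F(i,j,a,b)&=\min_{a<k\le b\le t<j}\ \{F'(i,k,a,t)+F(k,j,b,t)\},\quad\text{where}\\
F'(i,k,a,t)&=\min_{i\le s\le a}\ \{F(i,k,s,a)+f(t-s)\}.
\end{align*}
Both tables have $\O(n^4)$ entries, and each entry is a minimum of $\O(n^2)$ values. We finally minimize $F(1,n,a,b)+f(a)+f(b)$ and trace back the choices. \hfill\qed
\end{proof}

\subsection{Arbitrary positive weights}\label{sec:ptas}

We stay with polygons, but now allow any positive weights. Deleting two boundary edges splits the vertices into two arcs. We call this partition a \emph{cut}, and denote it by its smaller arc $C$, breaking ties arbitrarily. The next lemma is the known circular decomposition of a Kalmanson metric~\cite{CFT}. We include the short proof.

\begin{lemma}\label{lem:circ}
For every triangulation $T$ of a polygon there are numbers $\lambda_C\ge0$ such that, for all $x,y$, the distance $d_T(x,y)$ is the sum of $\lambda_C$ over the cuts that separate $x$ and $y$.
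\end{lemma}
\begin{proof}
Write $d=d_T$ and take indices modulo $n$. For the cut given by the edges $(s,s+1)$ and $(t,t+1)$, put
\[
2\lambda_C=d(s,t)+d(s+1,t+1)-d(s,t+1)-d(s+1,t).
\]
Shortest paths from $s$ to $t$ and from $s+1$ to $t+1$ share a vertex. Exchanging their tails there shows that $\lambda_C\ge0$. The sum of $2\lambda_C$ over $s=x,\dots,y-1$ and $t=y,\dots,x-1$ telescopes to $2d(x,y)$. \hfill\qed
\end{proof}

We replace $\W$ by an upper bound that involves only the distances from a few \emph{roots}. For a list $R=(r_1,\dots,r_k)$ of vertices, possibly with repetitions, put $\mu=n/k$ and
\[
\W_R(T)=\mu\sum_{h}\sum_{x}d_T(r_h,x)-\mu^2\sum_{h<h'}d_T(r_h,r_{h'}).
\]

\begin{lemma}\label{lem:roots}
For every triangulation $T$ we have $\W_R(T)\ge\W(T)$ for all $R$, and $\W_R(T)\le(1+2/k)\W(T)$ for some $R$.
\end{lemma}
\begin{proof}
Consider a cut $C$. Let $c=|C|\le n/2$ and $\rho=\mu\,|\{h: r_h\in C\}|$. The coefficient of $\lambda_C$ in $\W(T)$ is $c(n-c)$. In $\W_R(T)$ it is
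\[
\rho(n-c)+(n-\rho)c-\rho(n-\rho)=c(n-c)+(c-\rho)^2 .
\]
This proves the first claim. For the second, choose $\theta\in[0,\mu)$ uniformly at random and let $r_h=1+\lfloor\theta+(h-1)\mu\rfloor$. The number of roots in $C$ is $\lfloor c/\mu\rfloor$ or $\lceil c/\mu\rceil$, with mean $c/\mu$, so its variance is at most $c/\mu$. The expectation of $(c-\rho)^2$ is thus at most $\mu c\le 2c(n-c)/k$. Summing over the cuts gives the claim. \hfill\qed
\end{proof}

\begin{lemma}\label{lem:dp}
Suppose that the weights are positive integers, and let $R$ and an integer $U\ge2$ be given. Among the triangulations with $d_T(r_h,x)\le U$ for all $h$ and $x$, we can find one that minimizes $\W_R$, or report that there is none, in $n^3U^{\O(k)}$ steps.
\end{lemma}

The proof is a dynamic program that guesses and verifies the distances from the roots (see the Appendix).

\begin{theorem}\label{thm:ptas}
For a simple polygon with positive rational or Euclidean weights, a triangulation of cost at most $1+\varepsilon$ times the optimum can be found in $(n/\varepsilon)^{\O(1/\varepsilon)}$ arithmetic steps, for any $0<\varepsilon<1$.
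\end{theorem}
\begin{proof}
Let $k=\lceil5/\varepsilon\rceil$ and $U=2kn^4$. We try every weight $B$ occurring in the input and every list $R$. For each choice we put $u=B/(kn^3)$ and apply Lemma~\ref{lem:dp} to the weights $w'=\lceil w/u\rceil$, whose costs we mark with a prime. We return the triangulation with the smallest value of $u\W'_R$. (For Euclidean weights, the roundings and comparisons can be done exactly by squaring.) By Lemma~\ref{lem:roots}, every triangulation satisfies $\W(T)\le u\W'(T)\le u\W'_R(T)$.

Let $T^\circ$ be optimal, and let $B$ be the largest weight in a minimum spanning tree of $T^\circ$. Then $\W(T^\circ)\ge B$, and all distances in $T^\circ$ are at most $nB$. Rounding adds at most $nu$ to a distance. Hence the $w'$-distances in $T^\circ$ are at most $U$, and $u\W'(T^\circ)\le(1+1/k)\W(T^\circ)$. By Lemma~\ref{lem:roots}, for some $R$ the value found is at most $(1+2/k)(1+1/k)\W(T^\circ)\le(1+\varepsilon)\W(T^\circ)$. \hfill\qed
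\end{proof}

Point sets behave differently. Jansen and Woeginger~\cite{JW} proved that it is NP-complete to decide whether a graph drawn with straight edges has a crossing-free spanning tree. This has the following immediate consequence.

\begin{proposition}
For point sets with arbitrary positive weights, {\sc madt} is NP-hard to approximate within $n^c$, for every constant $c$.
\end{proposition}
\begin{proof}
Give weight $1$ to the edges of the drawn graph and weight $n^{c+3}$ to all other pairs. A crossing-free spanning tree extends to a triangulation of cost less than $n^3$. If there is no such tree, then in every triangulation some shortest path uses a heavy edge. \hfill\qed
\end{proof}

\subsection{Euclidean weights}\label{sec:hard}

We now turn to point sets with Euclidean weights, and to the following question.

\medskip
{\sc Euclidean madt} (decision version): \emph{Given points with integer coordinates and an integer $\W^\star$, does some triangulation $T$ satisfy $\W(T)\le\W^\star$?}
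\medskip

We reduce from {\sc 3-Colorability}, which is NP-complete~\cite{GJS}. Let $G$ be a graph with vertices $1,\dots,m$, where $m\ge2$, and let the colors be $-1,0,1$. An integer $g\ge1$ will control the gap between the two cases. We set
\[
K=20m^2g,\quad \tau=\frac1{320m^4K},\quad L=\frac{g^2}{\tau}=6400m^6g^3,\quad Z=2mL,\quad \delta=Z^{-9}.
\]
With vertex $i$ we associate the affine function
\[
h_i(x,y)=y-ix+Ki^2
\]
and the line $\ell_i$ on which it vanishes. The \emph{terminals} $a_i$ and $b_i$ are the points of $\ell_i$ with $x=-L$ and $x=L$, respectively. We draw three kinds of \emph{segments}.

\begin{itemize}
\item For each vertex $i$ and color $c$, the \emph{track} $(i,c)$ is the part of the line $h_i=c$ with $0\le x\le 2mK$.
\item Two \emph{ramps} join the left end of this track to $a_i$ and its right end to $b_i$. The track and its ramps form the \emph{route} $(i,c)$.
\item A \emph{connector} joins each pair of terminals, other than the pairs $\{a_i,b_i\}$.
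\end{itemize}

For each edge $ij$ of $G$ and each color $c$, we declare the point with $h_i=h_j=c$ \emph{forbidden}. The \emph{sites} are the endpoints of the segments and the points where two non-parallel segments meet, except for the forbidden points. There are $2m^2+7m\le6m^2$ segments, so the number $\nu$ of sites is at most $36m^4$. The endpoints of the segments have integer coordinates, and all sites lie in $[-Z,Z]^2$, a square of diameter less than $3Z$.

All tracks cross each other inside the box
\[
\Omega=(0,2mK)\times[-4m^2K,4m^2K],
\]
and the next lemma says that nothing else comes near these crossings.

\begin{lemma}\label{lem:local}
Let $i\ne j$, and let $p$ be a point with $|h_i(p)|,|h_j(p)|<K/2$. Then $p\in\Omega$, and every segment through $p$ is a track of $i$ or of $j$. If $p$ is a site, then $h_i(p)$ and $h_j(p)$ are colors, and they differ if $ij$ is an edge of $G$.
\end{lemma}
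\begin{proof}
Let $p=(x,y)$. We have
\begin{equation}\label{eq:diff}
h_i-h_j=(j-i)\bigl(x-K(i+j)\bigr).
\end{equation}
Thus $|x-K(i+j)|<K$, and $0<x<2mK$. It follows that $|y|\le K/2+2m^2K+m^2K$, so $p\in\Omega$.

Ramps and vertical connectors avoid the slab $0<x<2mK$. A connector $a_kb_l$, $k\ne l$, has height $\frac12\bigl((l-k)L-K(k^2+l^2)\bigr)$ at $x=0$, and its slope is at most $2m$ in absolute value. Within the slab it therefore satisfies $|y|\ge L/2-5m^2K>4m^2K$, so it misses $\Omega$.

It remains to exclude the tracks of a third vertex $k$. Sort $i,j,k$ as $i_1<i_2<i_3$, and let $\alpha=i_2-i_1$ and $\beta=i_3-i_2$. As a function of the index, $h_i(p)$ is quadratic with leading coefficient $K$. Hence
\[
K=\frac{h_{i_1}(p)}{\alpha(\alpha+\beta)}-\frac{h_{i_2}(p)}{\alpha\beta}+\frac{h_{i_3}(p)}{\beta(\alpha+\beta)} .
\]
The absolute values of the three coefficients add up to $2/(\alpha\beta)\le2$. So $|h_k(p)|\ge K/2>1$, and $p$ lies on no track of $k$.

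Finally, $\Omega$ contains no endpoint of a segment. If $p$ is a site, it is therefore the crossing of a track of $i$ and a track of $j$, and it is not forbidden. \hfill\qed
\end{proof}

We make the terminals heavy by replacing them with clusters, a device also used in~\cite{ACLM}. Let
\[
M=9m\nu^2ZL .
\]
The point set $S$ consists of $M$ \emph{copies} of each terminal and one copy of each other site. Its size is $n=2mM+\nu-2m\le3mM$.

\begin{lemma}\label{lem:place}
Let $Q=2n^2Z^9$. In time polynomial in $n$ we can place the copies at distinct points, no three collinear, so that each copy is within distance $\delta$ of its site and all coordinates are multiples of $1/Q$.
\end{lemma}

The copies are placed greedily (see the Appendix). We can now state the main theorem.

\begin{theorem}\label{thm:main}
Given $G$ and $g$, we can compute in time polynomial in $m$ and $g$ a set of $n=\O(m^{23}g^6)$ points, no three collinear, and an integer $\Delta\ge n^3$, such that for Euclidean weights the following hold.
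\begin{enumerate}[(a)]
\item If $G$ is 3-colorable, some triangulation has $\D(T)\le4m\Delta$.
\item If $G$ is not 3-colorable, every triangulation has $\D(T)\ge g^2\Delta$.
\end{enumerate}
The coordinates are integers. Their absolute values and $\Delta$ are bounded by a fixed polynomial in $n$.
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold even for point sets with no three points collinear.
\begin{enumerate}[(a)]
\item {\sc Euclidean madt} is strongly NP-hard, and has no fully polynomial-time approximation scheme (FPTAS) unless P=NP.
\item {\sc madt} with integer metric weights is strongly NP-complete.
\item For each fixed $0<\varepsilon<1/3$, it is NP-hard to approximate the minimum of $\D$ within a factor of $n^{1/3-\varepsilon}$.
\end{enumerate}
\end{corollary}

The idea of the proof is as follows. The connectors can always be drawn straight, so only the pairs $\{a_i,b_i\}$ matter. Following one route from $a_i$ to $b_i$ causes a detour of $\O(1/L)$, because the ramps are long. Changing tracks inside $\Omega$ causes a detour of at least $\tau=g^2/L$. Thus every nearly straight path keeps one color. Any two such paths must meet at a vertex, and equal colors of adjacent vertices have nowhere to meet. Checking constraints where two choices cross is in the spirit of grid tiling reductions~\cite{Marx}. Confining nearly shortest paths to thin regions is a standard tool in the study of dilation (see, e.g.,~\cite{FKP}).

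For a fixed $i$ and a vector $z$, let $z_\parallel$ be the component of $z$ in the direction from $a_i$ to $b_i$, and let $z_\perp$ be the orthogonal component. Both directions of the proof use the identity
\begin{equation}\label{eq:pyth}
z_\perp^2=(|z|-z_\parallel)(|z|+z_\parallel).
\end{equation}

We first record that the perturbation of the sites is harmless. The proof is in the Appendix.

\begin{lemma}\label{lem:transfer}
Let $H$ be a connected crossing-free graph on the sites. There is a triangulation $T$ of $S$ in which, for all sites $s,t$, the detour between a copy of $s$ and a copy of $t$ is at most $d_H(s,t)-|st|+4\delta\nu$.
\end{lemma}

\begin{lemma}\label{lem:yes}
If $G$ is 3-colorable, then $S$ has a triangulation $T$ with $\D(T)\le4mM^2/L$.
\end{lemma}
\begin{proof}
Let $\chi$ be a proper coloring. Take all connectors and the routes $(i,\chi(i))$, and subdivide their segments at all sites that lie on them. By Lemma~\ref{lem:local}, a forbidden point lies only on two tracks $(i,c)$ and $(j,c)$ with $ij$ an edge of $G$, and we have not taken both. So any two non-parallel segments that we took can meet only at a site. Overlapping segments are subdivided identically on their common part. We thus have a crossing-free graph on the sites. Extend it to a triangulation $H$, and let $T$ be given by Lemma~\ref{lem:transfer}. We add up the bounds of that lemma over all pairs of points.

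\emph{(i) The terms $4\delta\nu$.} They contribute at most
\[
4\delta\nu n^2\le1296m^6\delta M^2\le M^2/L .
\]

\emph{(ii) Pairs in which $s$ or $t$ is not a terminal.} There are at most $\nu n\le3m\nu M$ of them, and $d_H(s,t)\le3Z\nu$. They contribute at most $9m\nu^2ZM=M^2/L$.

\emph{(iii) Pairs in which $s$ and $t$ are terminals.} Here $d_H(s,t)=|st|$ unless $\{s,t\}=\{a_i,b_i\}$ for some $i$. In that case, traverse the route $(i,\chi(i))$ from $a_i$. The components $z_\parallel$ of its three segments add up to $|a_ib_i|$. The track has $|z|=z_\parallel$. Each ramp has $|z_\perp|\le1$ and $z_\parallel\ge0$, so~\eqref{eq:pyth} gives $|z|-z_\parallel\le1/|z|$. The ramps have lengths at least $L$ and $L/2$. Therefore $d_H(a_i,b_i)-|a_ib_i|\le3/L$, and these pairs contribute at most $3mM^2/L$.

The total is at most $(3m+2)M^2/L\le4mM^2/L$. \hfill\qed
\end{proof}

\begin{lemma}\label{lem:no}
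If $S$ has a triangulation $T$ with $\D(T)<\tau M^2$, then $G$ is 3-colorable.
\end{lemma}
\begin{proof}
For each $i$, one of the $M^2$ pairs formed by a copy of $a_i$ and a copy of $b_i$ has detour less than $\tau$. Let $P_i$ be a shortest path of $T$ for this pair. We shall use that moving a point by $\delta$ changes each of the functions $h_j$ by at most $2m\delta\le1/8$.

\emph{The paths are almost straight.} Extend $P_i$ at both ends by straight pieces to obtain a curve from $a_i$ to $b_i$. Its length is at most $|a_ib_i|+\tau+4\delta\le|a_ib_i|+2\tau$. Let $u$ and $v$ be points of this curve, with $u$ before $v$, and let $z=v-u$. The part of the curve between $u$ and $v$ has length at least $|z|$. The other two parts have total length at least $|a_ib_i|-z_\parallel$. Hence $|z|-z_\parallel\le2\tau$, and~\eqref{eq:pyth} gives $z_\perp^2\le4\tau|z|$. Since $|h_i(u)-h_i(v)|=\sqrt{1+i^2}\,|z_\perp|$, we obtain
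\begin{equation}\label{eq:straight}
\bigl(h_i(u)-h_i(v)\bigr)^2\le8m^2\tau\,|uv| .
\end{equation}
Now take $u=a_i$. The curve is shorter than $3mL$, so $h_i(v)^2\le24m^3g^2\le(K/4)^2$. Thus $|h_i|\le K/4$ everywhere on $P_i$.

\emph{Any two paths share a vertex.} For $i\neq j$, use $(h_i,h_j)$ as affine coordinates in the plane, and consider the square $|h_i|,|h_j|\le K/4$. By~\eqref{eq:diff}, the values $h_j(a_i)$ and $h_j(b_i)$ have opposite signs and absolute value at least $L-2mK>K$. So $P_i$, which stays in the strip $|h_i|\le K/4$, contains an arc inside the square that joins the two sides $h_j=\pm K/4$. Likewise, $P_j$ contains an arc inside the square that joins the other two sides. These arcs intersect. As $T$ is crossing-free, $P_i$ and $P_j$ have a common vertex $v_{ij}=v_{ji}$, and it lies in the square.

Let $s_{ij}$ be the site of which $v_{ij}$ is a copy. At $s_{ij}$ we have $|h_i|,|h_j|\le K/4+1/8<K/2$. By Lemma~\ref{lem:local}, $s_{ij}\in\Omega$, and $h_i(s_{ij})$ and $h_j(s_{ij})$ are colors, which differ if $ij$ is an edge of $G$.

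\emph{Each path keeps its color.} Let $j,k\ne i$. The vertices $v_{ij}$ and $v_{ik}$ lie on $P_i$, and their distance is at most $2mK+8m^2K+2\delta\le10m^2K$. By~\eqref{eq:straight},
\[
\bigl(h_i(v_{ij})-h_i(v_{ik})\bigr)^2\le80m^4K\tau=1/4 .
\]
So the integers $h_i(s_{ij})$ and $h_i(s_{ik})$ differ by at most $1/2+1/4$, and they are equal. Consequently $\chi(i)=h_i(s_{ij})$ does not depend on $j$, and $\chi$ is a proper coloring. \hfill\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Scale $S$ by the factor $Q$, and put $\Delta=QM^2/L$. This is an integer, since $L$ divides $M$. As $\tau=g^2/L$, Lemmas~\ref{lem:yes} and~\ref{lem:no} give (a) and (b). We have $n\le3mM=54m^3\nu^2L^2=\O(m^{23}g^6)$ and $\Delta\ge2n^2Z^9M\ge n^3$. Since $Z\le M\le n$, the coordinates are at most $Q(Z+1)\le4n^{12}$ in absolute value, and $\Delta\le2n^{13}$. The sites are computed by intersecting pairs of segments, and the copies by Lemma~\ref{lem:place}. \hfill\qed
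\end{proof}

\begin{proof}[of Corollary~\ref{cor:main}]
On the point set of Theorem~\ref{thm:main}, the weights $w'(p,q)=\lceil|pq|\rceil$ form an integer metric. Let $\W'(T)$ be the cost under these weights. Let $W_0$ and $W_1$ be the sums of $|pq|$ and of $w'(p,q)$ over all pairs. Both $\W'(T)$ and $W_1$ can be computed in polynomial time. Since $\Delta\ge n^3$,
\begin{equation}\label{eq:round}
0\le\W'(T)-\W(T)<\Delta\qquad\text{and}\qquad0\le W_1-W_0<\Delta .
\end{equation}

\emph{(a), (b)} Take $g=2m$ and $\W^\star=W_1+(4m+2)\Delta$. If $G$ is 3-colorable, then every triangulation whose Euclidean cost is within $\Delta$ of the optimum has $\W(T)\le\W'(T)\le\W^\star$. Otherwise every triangulation has
\[
\W'(T)\ge\W(T)\ge W_0+4m^2\Delta>W_1+(4m^2-1)\Delta>\W^\star .
\]
All numbers are polynomial in $n$, so both problems are strongly NP-hard. The one with integer weights is in NP. An FPTAS would find, in polynomial time, a triangulation within $\Delta$ of the optimum, and comparing its cost $\W'$ with $\W^\star$ would decide whether $G$ is 3-colorable.

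\emph{(c)} Take $g=m^t$, where $t=\lceil2/\varepsilon\rceil$. Then $n^{1/3-\varepsilon}=\O(m^{2t-2})$. If $G$ is 3-colorable, an approximation algorithm returns a triangulation with $\D(T)=\O(m^{2t-1})\Delta$. Otherwise $\D(T)\ge m^{2t}\Delta$. By~\eqref{eq:round}, the integer $\W'(T)-W_1$ is within $\Delta$ of $\D(T)$, so for large $m$ it tells the two cases apart. \hfill\qed
\end{proof}

\section{Open questions}\label{sec:open}

The lower bound of Corollary~\ref{cor:main}(c) concerns $\D$. For $\W$ our construction gives only an inverse polynomial relative gap, so it remains open whether point sets with Euclidean or metric weights admit a PTAS. We also do not know whether {\sc Euclidean madt} is in NP, since evaluating the cost involves sums of square roots.

For polygons with Euclidean weights, Theorem~\ref{thm:ptas} leaves open whether the exact problem is NP-hard and whether there is an FPTAS. Kozma's question~\cite{Kozma} about equal weights on point sets without a fan triangulation is also still open.

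Finally, one can ask whether controlling the crossings helps with minimum dilation triangulation. Our reduction does not apply directly, because it makes the detours at the non-terminal sites negligible by averaging, whereas dilation is a maximum.

\section{Appendix}

\begin{proof}[of Lemma~\ref{lem:dp}]
Give each vertex $x$ a label $\phi(x)\in\{0,\dots,U\}^k$. Since the weights are positive, $\phi_h$ equals $d_T(r_h,\cdot)$ iff the following hold:
\begin{enumerate}[(i)]
\item $\phi_h(r_h)=0$;
\item $|\phi_h(x)-\phi_h(y)|\le w(x,y)$ for every edge $xy$ of $T$;
\item every $x\ne r_h$ has a neighbor $y$, its \emph{witness}, with $\phi_h(x)=\phi_h(y)+w(x,y)$.
\end{enumerate}
Indeed, (i) and (ii) give $\phi_h\le d_T(r_h,\cdot)$. Following witnesses leads to $r_h$ and gives the reverse inequality. The converse is clear.

Let $x$ occur $e(x)$ times in $R$. For correct labels, $\W_R(T)$ is the sum over all vertices $x$ of the \emph{vertex costs}
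\[
\bigl(\mu-\tfrac12\mu^2e(x)\bigr)\sum_h\phi_h(x).
\]

A \emph{state} consists of a boundary edge or diagonal $ij$, the labels $\phi(i)$ and $\phi(j)$, and $2k$ bits. The bits record, for each $h$, whether $i$ and $j$ have witnesses in the subpolygon $i,\dots,j$. Consider the labeled triangulations of the subpolygon that agree with the state, satisfy (i) and (ii), and satisfy (iii) at the vertices strictly between $i$ and $j$. The value of the state is the minimum total cost of these intermediate vertices.

For $j=i+1$ the values are immediate. Otherwise we try every apex $v$ and every pair of states for $iv$ and $vj$ with the same label at $v$. We check (ii) on the edge $ij$. All neighbors of $v$ lie in the two smaller subpolygons, so (iii) at $v$ can be checked from the bits. We add the two values and the cost of $v$, and we update the bits of $i$ and $j$ using the edge $ij$. At the edge $1n$ we check (iii) for the vertices $1$ and $n$ and add their costs. Each pair $ij$ has at most $4^k(U+1)^{2k}$ states, which gives the running time. \hfill\qed
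\end{proof}

\begin{proof}[of Lemma~\ref{lem:place}]
For a copy of the site $(x,y)$, the candidates are the $n^4$ points
\[
\bigl((\lceil Qx\rceil+\alpha)/Q,\ (\lceil Qy\rceil+\beta)/Q\bigr),\qquad \alpha,\beta\in\{0,\dots,n^2-1\}.
\]
Each differs from the site by at most $n^2/Q=\delta/2$ in each coordinate. We place the copies one at a time. The earlier copies span fewer than $n^2/2$ lines, and each line contains at most $n^2$ candidates. Together with the earlier copies themselves, this excludes fewer than $n^4/2+n<n^4$ candidates. We find one of the remaining candidates by exhaustive search. \hfill\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:transfer}]
By Cramer's rule, the two coordinates of a site are fractions with a common denominator of at most $8Z^2$. So two distinct sites are at distance at least $(8Z^2)^{-2}$, and for three non-collinear sites twice the area of their triangle is at least $(8Z^2)^{-3}$. Put
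\[
\eta=\frac{(8Z^2)^{-3}}{3Z}=\frac1{1536Z^7}>2\delta .
\]
It follows that every site is at distance at least $\eta$ from every other site, and from every edge of $H$ not incident to it. The distance between two disjoint segments is attained at an endpoint of one of them. Hence two edges of $H$ without a common endpoint are also at distance at least $\eta$.

Choose one copy of each site as its \emph{representative}. Join two representatives whenever their sites are adjacent in $H$, and join every other copy to the representative of its site. Each new edge lies within distance $\delta$ of the edge or site that it comes from. If two new edges have no common endpoint, they come from objects at distance at least $\eta$, so they are disjoint. If they have a common endpoint, they meet only there, because no three points of $S$ are collinear. For the same reason, no edge has a point of $S$ in its interior. The new graph is thus crossing-free, and we extend it to a triangulation $T$.

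Let $p$ and $q$ be copies of $s$ and $t$. A shortest path from $s$ to $t$ in $H$ has at most $\nu-1$ edges, and each becomes longer by at most $2\delta$. The steps from $p$ and $q$ to their representatives add at most $4\delta$. Since $|pq|\ge|st|-2\delta$, the detour of $\{p,q\}$ is at most
\[
d_H(s,t)-|st|+2\delta(\nu+2)\le d_H(s,t)-|st|+4\delta\nu .
\]
\hfill\qed
\end{proof}

\end{document}
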